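\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\def\Kt{\operatorname{K}}
\def\KKt{\operatorname{KK}}
\def\Tr{\operatorname{Tr}}
\def\ev{\operatorname{ev}}
\def\diag{\operatorname{diag}}
\def\ind{\operatorname{ind}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sA}{\mathscr A}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
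\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Finite summability for non-simple $C^*$-algebras]{On finitely summable Fredholm modules over non-simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a separable exact $C^*$-algebra is antiliminal and has quasidiagonal quotients, then each of its $\Kt$-homology classes has a representative that is $p$-summable for all $p>1$. The dimension of the primitive ideal space plays no role, and the bound on $p$ is optimal. In the opposite direction, over a unital $C^*$-algebra without amenable traces, every finitely summable Fredholm module can be perturbed to commute with the centre. This is a tracial obstruction for bounded Fredholm modules, as sought by Goffeng and Mesland. Together, the two results give a dichotomy for $C(X)\otimes D$, where $D$ is infinite-dimensional, unital, simple, nuclear and satisfies the UCT. It separates the stable algebra of a mixing Smale space from its Ruelle algebra.
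\end{abstract}

\maketitle

\section{Introduction}

This paper studies which $\Kt$-homology classes of a non-simple $C^*$-algebra are finitely summable on some dense subalgebra. For commutative algebras the known obstruction is dimension. We show that for large classes of algebras without type I ideals, dimension is irrelevant and the answer is decided by traces.

Finite summability is what gives a Fredholm module a Chern character in cyclic cohomology, and hence a trace formula for its index pairing \cite{Connes}. It is known to be attainable in several families. These include AF-algebras \cite{Rave}, boundary crossed products of hyperbolic groups \cite{EN}, the odd $\Kt$-homology of Cuntz-Krieger algebras \cite{GM} and crossed products of finite complexes by finitely generated nilpotent groups \cite{DGL}. Gerontogiannis \cite{Gero} proved it for the Ruelle algebras of irreducible Smale spaces, with a degree of summability related to fractal dimension.

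Much less is known about obstructions. A finitely summable \emph{unbounded} Fredholm module produces an amenable trace, by a theorem of Connes \cite{Connestraces}. In the bounded picture, Puschnigg \cite{Push} found a strong obstruction for higher rank lattices, when the dense subalgebra is required to be the group ring. If the subalgebra is free to vary, the recent account in \cite{DGL} lists a single counterexample. It is due to Goffeng and Mesland \cite{GM} and lives on $\bigoplus_j C(S^{2j-1})$. It rests on a result of Douglas and Voiculescu \cite{DV}, by which the fundamental class of an odd sphere $S^n$ cannot be $p$-summable for $p<n-1$. Goffeng and Mesland posed the problem of finding an obstruction for bounded modules that resembles the one of Connes, and the absence of any general obstruction is emphasised in \cite[Subsection 2.3]{Gero}. Since many algebras in \cite{EN,GM,Gero} are purely infinite, the evidence so far suggests that dimension matters and traces do not.

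The following statement combines Theorems \ref{thm:positive} and \ref{thm:negative}.

\begin{thm*}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}[(1)]
\item Suppose that $A$ is exact and antiliminal, and that its quotients are quasidiagonal. Let $\cI$ be any symmetrically normed ideal other than the trace class $\cL^1$. Then every $\Kt$-homology class of $A$ has an $\cI$-summable representative. In particular, it has one that is $p$-summable for all $p>1$. Countably many classes can be represented on the same holomorphically stable dense $*$-subalgebra. The statement is false for $\cI=\cL^1$.
\item Suppose that $A$ is unital and has no amenable trace. Then every finitely summable class has a representative that commutes with the centre of $A$. It is therefore represented by a direct sum of modules over the fibres of $A$ at countably many points of the spectrum of the centre.
\end{enumerate}
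\end{thm*}

Neither part assumes the UCT or a $\Kt$-duality. To see what they say, let $n\geq 3$ be odd and consider the $\KKt$-equivalent algebras
$$C(S^n),\qquad C(S^n)\otimes\mathcal Z,\qquad C(S^n)\otimes\mathcal O_\infty,$$
where $\mathcal Z$ is the Jiang-Su algebra. They have the same primitive ideal space. On the first, the fundamental class needs $p\geq n-1$. On the second, it is $p$-summable for every $p>1$. On the third, it is not $p$-summable for any $p$, on any dense subalgebra.

More generally, let $D$ be separable, unital, simple, nuclear and infinite-dimensional, and satisfy the UCT. If $D$ has a tracial state, all classes of $C(X)\otimes D$ are $p$-summable for $p>1$, even when $X$ is infinite-dimensional. If it has none and $X$ is path connected, only classes that come from a point of $X$ can be finitely summable (Corollary \ref{cor:dichotomy}). For a mixing Smale space, the stable algebra behaves in the first way and the Ruelle algebra in the second. In particular, the finiteness theorem of \cite{Gero} fails after tensoring with $C(\mathbb T)$, unless the $\Kt$-homology vanishes. We also find that $C^*_r(\mathbb F_2\times\mathbb Z)$ has a class that is not finitely summable, while the $C^*$-algebra of every non-abelian, finitely generated, torsion-free nilpotent group has uniformly $\cL^p$-summable $\Kt$-homology for all $p>1$.

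The subalgebras in part (1) come from an open mapping argument. Unlike those of \cite{EN,Gero}, they are not explicit and we attach no metric meaning to them. We do not obtain spectral triples, nor a single subalgebra when the $\Kt$-homology is uncountable.

\subsection{A primer on the hypotheses}
A $C^*$-algebra is \emph{antiliminal} if it has no non-zero postliminal (type I) ideal \cite{Dixmier}. Every $\mathcal Z$-stable algebra is antiliminal. Algebras of finite decomposition rank \cite{KW} and approximately subhomogeneous algebras are nuclear and have quasidiagonal quotients. So part (1) applies, for instance, to $B\otimes\mathcal Z$ for every separable approximately subhomogeneous $B$.

A tracial state on a unital algebra $A\subset\cB(H)$ is \emph{amenable} if it extends to a state on $\cB(H)$ that is invariant under conjugation by the unitaries of $A$. Part (2) applies to all unital algebras without tracial states, and to $C^*_r(\Gamma)$ for every non-amenable countable group $\Gamma$ \cite[Chapter 6]{BO}.

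\subsection{Outline of proof}
For part (1) we first replace representations by asymptotically multiplicative sequences of completely positive maps into matrix algebras. These are the objects of two $C^*$-categories $\cG\subset\cD$. The morphisms of $\cD$ are the asymptotic intertwiners. Those of $\cG$ intertwine up to an error that is summable in $\cI$, uniformly over the whole unit ball of $A$. In Proposition \ref{prop:one} we show that the inclusion is an isomorphism on $\Kt$-theory, also when the objects are supported on a given quotient of $A$.

The main step is to keep this isomorphism when the objects are \emph{local}, which means that they are direct sums of blocks, each living near one primitive ideal. We pass from one quotient to a finite closed cover by a Mayer-Vietoris argument (Proposition \ref{prop:finite}), and then to arbitrarily fine covers (Proposition \ref{prop:local}). One might expect each of these cuts to raise the degree of summability, since cutting a manifold does lower its dimension by only one. It does not, because at every stage we compare $\Kt$-groups of two $C^*$-algebras, and the ideal $\cI$ is fixed in advance.

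The Pimsner-Voiculescu sequence then shows that every class is represented by an operator that commutes modulo $\cI$ with a local completely positive map (Proposition \ref{prop:cycle}). Finally, we place the blocks inside pairwise inequivalent irreducible representations. Antiliminality provides enough of these. On a dense subset of $A$, the resulting representation agrees with the completely positive map up to finite rank (Proposition \ref{prop:dilation}).

For part (2), the absence of amenable traces gives a spectral gap in every $\cL^p$, $2\leq p<\infty$. It forces the commutators of the operator with central unitaries to form a bounded set in $\cL^p$, although these unitaries need not lie in the dense subalgebra. A fixed point theorem completes the proof.

Several ingredients have precedents. Lemma \ref{lem:interpolation} is a form of Berg's gradual exchange technique \cite{Berg}, and the trace class is exceptional there for the same reason as in Kuroda's theorem \cite{Kuroda}. The $\Kt$-theory of commutants modulo normed ideals, including Mayer-Vietoris sequences, was studied by Voiculescu \cite{Voi} for fixed representations. Proposition \ref{prop:dilation} extends an idea of Blackadar and Kirchberg \cite{BK}, who perturb elements of $A$ so that they commute with a finite rank projection in an irreducible representation. The loss of dimension recalls the theorem of Tikuisis and Winter \cite{TW} on $C(X)\otimes\mathcal Z$, which we do not use. Part (2) combines Connes' hypertrace argument with the averaging used to prove vanishing of first $\ell^p$-cohomology for non-amenable groups with infinite centre \cite{MV}.

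\subsection{Organisation}
Section \ref{sec:prelim} fixes conventions and lists the results that we quote. In Section \ref{sec:categories} we compare the two categories, and in Section \ref{sec:local} we pass from local objects to Fredholm modules. Section \ref{sec:obstructions} contains the obstructions. The main results and their applications are in Section \ref{sec:main}.

\section{$\Kt$-theoretic preliminaries}\label{sec:prelim}

\subsection{K-homological summability}
Our reference for Fredholm modules $(H,\rho,F)$ and the groups $\Kt^*(A)$ is \cite{HR}. We write $\cL^p$ for the Schatten ideals. A \emph{symmetrically normed ideal} $\cI$ is a non-zero ideal of compact operators that is complete in a norm satisfying $\|RST\|_{\cI}\leq\|R\|\|S\|_{\cI}\|T\|$ \cite{GK}. Let $\nu(k)$ be the $\cI$-norm of a projection of rank $k$, normalised by $\nu(1)=1$. Then $\|T\|\leq\|T\|_{\cI}$, and $\|T\|_{\cI}\leq\nu(k)\|T\|$ if $T$ has rank at most $k$.

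\begin{definition}
A Fredholm module $(H,\rho,F)$ over $A$ is \emph{$\cI$-summable} on a dense $*$-subalgebra $\sA$ if $[F,\rho(a)]\in\cI$ for all $a\in\sA$. For $\cI=\cL^p$ it is called \emph{$p$-summable}. A class is \emph{finitely summable} if, for some $p<\infty$, it has a representative that is $p$-summable on some dense $*$-subalgebra. The $\Kt$-homology of $A$ is \emph{uniformly $\cI$-summable} if all classes have $\cI$-summable representatives on the same $\sA$.
\end{definition}

Conditions on $F^*-F$ and $F^2-1$ are often added. In the modules that we construct, $F=F^*$ and $F^2-1$ has finite rank, while our obstructions use only the commutators. So the results do not depend on the convention.

For a family of modules with self-adjoint operators, the elements whose commutators all lie in $\cI$ form a $*$-subalgebra. It is \emph{holomorphically stable}, that is, matrix algebras over its unitisation are closed under holomorphic functional calculus \cite[Subsection 4.2]{Gero}.

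\begin{lemma}\label{lem:nu}
If $\cI\neq\cL^1$, then $\nu(k)/k\to0$.
\end{lemma}

\begin{proof}
Compress $|T|$ to the span of its first $k$ eigenvectors and average over their cyclic permutations. This gives $\|T\|_{\cI}\geq\frac{\nu(k)}{k}\sum_{j\leq k}s_j(T)$, where $s_j(T)$ are the singular values. Taking $T$ to be a projection shows that $\nu(k)/k$ is non-increasing. A positive limit would give $\cI\subset\cL^1$, and the reverse inclusion always holds.
\end{proof}

The Dixmier ideal $\{T:\sum_{j\leq k}s_j(T)=O(\log k)\}$ is symmetrically normed, differs from $\cL^1$ and is contained in $\cL^p$ for every $p>1$.

Let $h$ be bounded and self-adjoint, and write $f\in C_c^\infty(\mathbb R)$ as $f(s)=\int\hat f(t)e^{its}dt$. Duhamel's formula gives
\begin{equation}\label{eq:calculus}
\|[f(h),b]\|_{\cI}\leq C_f\|[h,b]\|_{\cI},\qquad C_f=\int|t\hat f(t)|\,dt,
\end{equation}
for every bounded $b$. The constant is unchanged when $f$ is replaced by $\varepsilon f(\cdot/\varepsilon)$. Fourier series give the same kind of estimate for smooth functions of a unitary. Both estimates also hold for the operator norm.

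\subsection{Representations and quasidiagonality}
We abbreviate unital completely positive to u.c.p. A unital representation on a separable Hilbert space is \emph{ample} if it is faithful and its image contains no non-zero compact operator. We use the following results, in which $B$ is unital and separable.

\begin{enumerate}[(F1)]
\item (Kirchberg, Effros-Haagerup \cite[Chapter 9]{BO}.) If $B$ is exact and $J$ is a closed ideal, every finite-dimensional operator system in $B/J$ has a u.c.p.\ lift to $B$.
\item (Voiculescu \cite[Section 3.4]{HR}.) If $\rho$ is ample and $\rho'$ is a separable unital representation, then $\rho\oplus\rho'$ is unitarily equivalent to $\rho$ modulo compact operators.
\item (Voiculescu \cite[Chapter 7]{BO}.) Let $B$ be quasidiagonal and $\rho$ ample. Every finite-dimensional subspace lies in the range of a finite rank projection that almost commutes with a given finite subset of $\rho(B)$. Also, there are orthogonal finite rank projections $P_l$ with sum $1$ such that $\rho(b)-\sum_lP_l\rho(b)P_l$ is compact for all $b$, and arbitrarily small on a given finite set.
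\item (Glimm \cite[Section II.5]{Davidson}.) If $\rho$ is ample, every u.c.p.\ map $B\to M_k$ is a pointwise limit of maps $V^*\rho(\cdot)V$, with $V$ an isometry. Every state is the limit of the vector states of an orthonormal sequence.
\item (Glimm \cite[Chapter 9]{Dixmier}.) A separable $C^*$-algebra is postliminal if the image of each irreducible representation contains the compact operators.
\end{enumerate}

We also need a standard way of shortening homotopies.

\begin{lemma}\label{lem:five}
Let $u$ be a unitary that is homotopic to $1$ in a unital $C^*$-algebra. For some $N$, the unitary $u\oplus1_N$ is a product of five factors $e^{ih}$ with $h=h^*$ and $\|h\|\leq\pi$.
\end{lemma}

\begin{proof}
Choose unitaries $u=u_0,\dots,u_r=1$ with $\|u_i-u_{i+1}\|<1$. Put
$$X=\diag(1,u_1^*,u_1,\dots,u_{r-1}^*,u_{r-1},1),\qquad Y=\diag(u_0,u_0^*,\dots,u_{r-1},u_{r-1}^*).$$
Then $\|(u\oplus1)X-Y\|<1$, so $u\oplus1=e^{ih}YX^*$. Any $v\oplus v^*$ is a product of two self-adjoint unitaries, hence so are $X$ and $Y$. Each of these four is an exponential of the required form.
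\end{proof}

\section{Smooth intertwiners of matrix approximations}\label{sec:categories}

In this section and the next, $A$ is unital, separable and exact, its quotients are quasidiagonal, and $\cI\neq\cL^1$. We fix a dense sequence $(a_i)$ in the self-adjoint part of the unit ball of $A$. Ideals of $C^*$-algebras are closed and two-sided.

\subsection{The two categories}

\begin{definition}
A \emph{matrix approximation} is a sequence $\psi=(\psi_n)_{n\in\mathbb Z}$ of u.c.p.\ maps $\psi_n:A\to\cB(E_n)$, where the Hilbert spaces $E_n$ are finite-dimensional and vanish for $n\ll0$, such that $\|\psi_n(ab)-\psi_n(a)\psi_n(b)\|\to0$ as $n\to+\infty$, for all $a,b\in A$.

A bounded sequence $T=(T_n)$ of operators from the spaces of $\psi$ to those of $\phi$ is an \emph{intertwiner} if $\|\phi_n(a)T_n-T_n\psi_n(a)\|\to0$ for all $a\in A$. It is \emph{smooth} if $\sum_n\ell_n(T)<\infty$, where
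$$\ell_n(T)=\sup_{\|a\|\leq1}\|\phi_n(a)T_n-T_n\psi_n(a)\|_{\cI}.$$
Let $\cD(\psi,\phi)$ be the space of intertwiners modulo null sequences. Let $\cG(\psi,\phi)$ be the subspace of classes that have a smooth representative.
\end{definition}

We identify each $E_n$ with some $\mathbb C^k$, so that matrix approximations form a set. Changing finitely many terms has no effect on morphisms, and we do so without comment. With the norm $\limsup_n\|T_n\|$, the spaces $\cD(\psi,\phi)$ form a $C^*$-category with finite direct sums. We write $\cD(\psi)$ for $\cD(\psi,\psi)$, and similarly for other categories.

\begin{lemma}\label{lem:closed}
The spaces $\cG(\psi,\phi)$ form a $C^*$-subcategory. Its projections and unitaries have smooth representatives that consist of projections and unitaries, respectively.
\end{lemma}

\begin{proof}
We have $\ell_n(T^*)=\ell_n(T)$ and $\ell_n(ST)\leq\ell_n(S)\|T_n\|+\|S_n\|\ell_n(T)$. Suppose that smooth intertwiners $T^k$ converge to $T$ in $\cD(\psi,\phi)$. Choose $n_1<n_2<\cdots$ such that $\sum_{n\geq n_k}\ell_n(T^k)<2^{-k}$ and $\|T^k_n-T_n\|\leq\|T^k-T\|+1/k$ for $n\geq n_k$. The sequence that equals $T^k_n$ for $n_k\leq n<n_{k+1}$ is smooth and represents $T$.

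A projection is represented by $f(T_n)$, where $T$ is a self-adjoint smooth representative and $f\in C_c^\infty(\mathbb R)$ is $0$ near $0$ and $1$ near $1$. A unitary is represented by $T_nf(T_n^*T_n)$, where $f(t)=t^{-1/2}$ near $1$. These sequences are smooth by \eqref{eq:calculus}.
\end{proof}

Let $\sO$ be a set of matrix approximations that is closed under direct sums. We denote by $\cD_{\sO}$ the $C^*$-algebra obtained by completing the finite matrices with entries in $\cD(\psi,\phi)$, for $\psi,\phi\in\sO$. The subalgebra $\cG_{\sO}$ is defined in the same way. Their $\Kt$-groups are generated by projections and unitaries on single objects, and relations hold after adding the identity $1_\chi$ of some $\chi\in\sO$. We call $\sO$ \emph{regular} if
$$\Kt_*(\cG_{\sO})\to\Kt_*(\cD_{\sO})$$
is an isomorphism. For an ideal $J\subset A$, let $\sO(J)$ be the set of $\psi$ such that $\|\psi_n(a)\|\to0$ for all $a\in J$.

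\subsection{K-theory over one quotient}
We write $\psi\sim\phi$ if the two sequences act on the same spaces and $\|\psi_n(a)-\phi_n(a)\|\to0$ for all $a$. In that case $\cD(\psi)=\cD(\phi)$, but $\cG(\psi)$ and $\cG(\phi)$ can differ. A sequence of u.c.p.\ maps that is related in this way to a member of $\sO(J)$ is itself a member of $\sO(J)$.

\begin{lemma}\label{lem:gluing}
Let $\psi^0\sim\psi^1$ lie in $\sO(J)$, and let $w=(w_n)$ be a sequence of unitaries that is smooth for both. Then $w\in\cG(\psi^0)$ and $w\in\cG(\psi^1)$ have the same class in $\Kt_1(\cG_{\sO(J)})$.
\end{lemma}

\begin{proof}
Choose smooth real functions $g_0,g_1$ on $\mathbb T$ with $g_0^2+g_1^2=1$, such that $g_j=1$ on a non-empty open arc $I_j$. Omitting the index $n$, put
$$\chi(a)=g_0(w)\psi^0(a)g_0(w)+g_1(w)\psi^1(a)g_1(w).$$
These maps are u.c.p.\ and $\chi\sim\psi^0$. Since $[w,\chi(a)]=\sum_jg_j(w)[w,\psi^j(a)]g_j(w)$, the sequence $w$ is smooth for $\chi$. For $f\in C_c^\infty(I_0)$ we have $g_0f=f$ and $g_1f=0$, so
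$$\chi(a)f(w)-f(w)\psi^0(a)=g_0(w)[\psi^0(a),f(w)].$$
Hence $f(w)\in\cG(\psi^0,\chi)$. It follows that $f\otimes m\mapsto f(w)\otimes m$ is a $*$-homomorphism $C_0(I_0)\otimes M_2\to\cG(\psi^0\oplus\chi)$. Its restrictions to the two diagonal corners induce the same map on $\Kt_1$. The generator of $\Kt_1(C(\mathbb T))$ comes from $\Kt_1(C_0(I_0))$, so $w$ has the same class on $\psi^0$ as on $\chi$. The arc $I_1$ gives the same conclusion for $\psi^1$ and $\chi$.
\end{proof}

Given $\psi$, Lemma \ref{lem:nu} provides integers $L_n\geq2$, tending to infinity, with
\begin{equation}\label{eq:long}
\sum_n\nu(L_n\dim E_n)/L_n<\infty.
\end{equation}
So a sequence of operators on $E_n\otimes\mathbb C^{L_n}$ with norms $O(1/L_n)$ has summable $\cI$-norms. Let $\psi^L=(\psi_n\otimes1_{L_n})$, and let $w$ be the sequence of cyclic shifts
$$w_n(\xi_0,\dots,\xi_{L_n-1})=(\xi_{L_n-1},\xi_0,\dots,\xi_{L_n-2}).$$
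Then $w=e^{ih}$ for a bounded self-adjoint sequence $h$ that commutes exactly with $\psi^L$. In particular, $[w]=0$ in $\Kt_1(\cG(\psi^L))$.

\begin{lemma}\label{lem:interpolation}
Let $\psi,\phi\in\sO(J)$ and let $u\in\cD(\psi,\phi)$ be unitary. There are $\sigma\in\sO(J)$ and a unitary $\tilde u\in\cG(\psi\oplus\sigma,\phi\oplus\sigma)$. If $\psi=\phi$, they can be chosen so that $[\tilde u]=[u]$ in $\Kt_1(\cD_{\sO(J)})$.
\end{lemma}

\begin{proof}
Represent $u$ by unitaries $u_n$, take $L$ as in \eqref{eq:long}, and put
$$\psi_n^t=(1-t)\psi_n+t\,u_n^*\phi_n(\cdot)u_n,\qquad\sigma_n=\bigoplus_{i=1}^{L_n-1}\psi_n^{i/L_n}.$$
Then $\psi\oplus\sigma\sim\psi^L$ and $\sigma\in\sO(J)$. Let $\tilde u=(u\oplus1)w$. For $i<L_n-1$, it maps the summand $\psi_n^{i/L_n}$ identically onto the next one. It maps the last summand onto $\phi_n$ by $u_n$. Each of these maps fails to intertwine $a$ by at most $2\|a\|/L_n$. So $\tilde u$ is smooth, by \eqref{eq:long}. If $\psi=\phi$, then $w$ is an exponential in $\cD(\psi\oplus\sigma)=\cD(\psi^L)$, and hence $[\tilde u]=[u]$.
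\end{proof}

\begin{prop}\label{prop:one}
For every ideal $J\subset A$, the set $\sO(J)$ is regular.
\end{prop}

\begin{proof}
Let $p\in\cD(\psi)$ be a projection, represented by projections $p_n$. The compression $p\psi p$ to the spaces $p_nE_n$ lies in $\sO(J)$. The inclusions $p_nE_n\to E_n$ give an equivalence between $1_{p\psi p}$ and $p$, which is smooth if $(p_n)$ is. So both $\Kt_0$-groups consist of differences $[1_\psi]-[1_\phi]$, and the map on $\Kt_0$ is surjective. If such a difference vanishes for $\cD$, then $\psi$ and $\phi$ are stably isomorphic in $\cD$. By Lemma \ref{lem:interpolation} they are stably isomorphic in $\cG$. Thus the map on $\Kt_0$ is injective. The same lemma gives surjectivity on $\Kt_1$.

Now let $(u_n)$ be a smooth sequence of unitaries for $\psi$, with trivial class in $\Kt_1(\cD_{\sO(J)})$. After enlarging $\psi$, we have $u=e^{ih_1}\cdots e^{ih_r}$ with self-adjoint $h_j\in\cD(\psi)$. Choose self-adjoint representatives. For a suitable self-adjoint null sequence $h_0$, the paths
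$$u_n(t)=e^{ith_{0,n}}e^{ith_{1,n}}\cdots e^{ith_{r,n}},\qquad0\leq t\leq1,$$
join $1$ to $u_n$. They have a common Lipschitz constant $C$, and $\sup_t\|[u_n(t),\psi_n(a)]\|\to0$ for every $a$.

Take $L$ as in \eqref{eq:long}. The unitary $\tilde u=(u\oplus1)w$ is smooth for $\psi^L$ and has the same class as $u$ in $\Kt_1(\cG_{\sO(J)})$. Put
$$V_n=\diag\big(u_n(1-1/L_n),\,u_n(1-2/L_n),\,\dots,\,u_n(0)\big),\qquad\chi=V^*\psi^L(\cdot)V.$$
Then $\chi\sim\psi^L$, and $V$ intertwines $\chi$ with $\psi^L$ exactly. So $V^*\tilde uV$ is smooth for $\chi$ and has the same class as $\tilde u$. Moreover,
$$\|V_n^*\tilde u_nV_n-w_n\|\leq C/L_n.$$
By \eqref{eq:long}, the sequence $w$ is also smooth for $\chi$, and it represents the same element of $\cG(\chi)$. By Lemma \ref{lem:gluing}, its class equals the class of $w$ on $\psi^L$, which is zero.
\end{proof}

\subsection{Finite closed covers}
Let $\cD[J]$ be the ideal of $\cD_{\sO(0)}$ generated by the projections $1_\psi$ with $\psi\in\sO(J)$. Define the ideal $\cG[J]$ of $\cG_{\sO(0)}$ similarly.

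\begin{lemma}\label{lem:intersection}
We have $\cD[J_1]\cap\cD[J_2]=\cD[J_1+J_2]$ and $\cG[J_1]\cap\cG[J_2]=\cG[J_1+J_2]$.
\end{lemma}

\begin{proof}
Put $J=J_1+J_2$. The right-hand sides are contained in the left-hand sides. The intersection of two ideals is their product, so it suffices to treat a morphism $T$ from $\psi\in\sO(J_1)$ to an object of $\sO(J_2)$. We must show that $T\in\cD[J]$, and that $T\in\cG[J]$ if $T$ is smooth. Let $h_n=T_n^*T_n$. It is enough to show this for $f(h)^2$, where $f\in C_c^\infty((0,\infty))$ is real. Choose $g\in C_c^\infty((0,\infty))$ with $0\leq g\leq1$ and $gf=f$, and put $b_n=g(h_n)$.

The completely positive maps $\theta_n=b_n\psi_n(\cdot)b_n$ tend to zero pointwise on $J_1$. They also do so on $J_2$, since $T_n\psi_n(a)\to0$ for $a\in J_2$. If $J=A$, it follows that $b_n\to0$, and we are done. Otherwise, let $q:A\to A/J$ be the quotient map. By (F1), there is a u.c.p.\ lift $\lambda_k$ of the span of $1,q(a_1),\dots,q(a_k)$. By Arveson's theorem, $\theta_n\circ\lambda_k$ extends to a completely positive map on $A/J$. Since $\lambda_k(q(a_i))-a_i\in J$, we can let $k$ tend to infinity slowly with $n$ and obtain completely positive maps $\theta'_n$ on $A/J$ with
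$$\theta'_n(1)=b_n^2,\qquad\|\theta_n'(q(a))-\theta_n(a)\|\to0\quad(a\in A).$$

Write $\theta'_n=S_n^*\pi_n(\cdot)S_n$ by Stinespring's theorem. Adding a summand, we may assume that $\pi_n$ is an ample representation of $A/J$. Since $S_n^*S_n=b_n^2$, we have $S_n=W_nb_n$ for an isometry $W_n$. The square of $\|\pi_n(q(a))S_n-S_n\psi_n(a)\|$ is the norm of
$$\theta_n'(q(a^*a))-\theta_n'(q(a))^*\psi_n(a)-\psi_n(a)^*\theta_n'(q(a))+\psi_n(a)^*b_n^2\psi_n(a).$$
This tends to zero, because $b_n$ asymptotically commutes with $\psi_n$. As $A/J$ is quasidiagonal, (F3) gives finite rank projections $Q_n\geq W_nW_n^*$ that asymptotically commute with $\pi_n$. Then $\sigma_n=Q_n\pi_n(q(\cdot))Q_n$ defines $\sigma\in\sO(J)$, and $S\in\cD(\psi,\sigma)$.

We now perturb $\sigma$. Omitting $n$, put
$$\sigma'(a)=S\psi(a)S^*+(1-SS^*)^{1/2}\sigma(a)(1-SS^*)^{1/2},\qquad R=Wf(h)=Sf(h).$$
The maps $\sigma'$ are u.c.p.\ and $\sigma'\sim\sigma$, so $\sigma'\in\sO(J)$. We have $S^*R=f(h)$ and $(1-SS^*)R=0$. Therefore
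$$\sigma'(a)R-R\psi(a)=S[\psi(a),f(h)].$$
So $R$ is an intertwiner from $\psi$ to $\sigma'$, and by \eqref{eq:calculus} it is smooth if $T$ is. Since $f(h)^2=R^*1_{\sigma'}R$, the proof is complete.
\end{proof}

Let $\sO(J_1,\dots,J_m)$ be the set of matrix approximations that have an orthogonal decomposition $\psi^1\oplus\dots\oplus\psi^m$ with $\psi^j\in\sO(J_j)$.

\begin{prop}\label{prop:finite}
For all ideals $J_1,\dots,J_m\subset A$, the set $\sO(J_1,\dots,J_m)$ is regular.
\end{prop}

\begin{proof}
The algebra $\cD_{\sO(J_1,\dots,J_m)}$ is a full corner of $\sum_j\cD[J_j]$, and likewise for $\cG$. So we must show that $\sum_j\cG[J_j]\to\sum_j\cD[J_j]$ is an isomorphism on $\Kt$-theory. For $m=1$ this is Proposition \ref{prop:one}. The ideals of a $C^*$-algebra form a distributive lattice, so Lemma \ref{lem:intersection} gives
$$\Big(\sum_{j<m}\cD[J_j]\Big)\cap\cD[J_m]=\sum_{j<m}\cD[J_j+J_m],$$
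and the same for $\cG$. The result follows by induction on $m$, from the Mayer-Vietoris sequence for a sum of two ideals and the five lemma.
\end{proof}

\section{Local approximations and Fredholm modules}\label{sec:local}

We now assume, in addition, that $A$ is antiliminal.

\subsection{Local approximations}
Let $\cP$ be the set of kernels of those irreducible representations of $A$ whose image contains no non-zero compact operator. If $I\in\cP$, then $A/I$ has no ideal isomorphic to the compact operators on a Hilbert space. So all faithful irreducible representations of $A/I$ are ample.

The intersection of the members of $\cP$ is zero. Indeed, an irreducible representation of this intersection extends to one of $A$ whose kernel is not in $\cP$. Its image therefore contains the compact operators. By (F5) the intersection is postliminal, hence zero.

Identify an ideal $I$ with the $C^*$-seminorm $a\mapsto\|a+I\|$. The ideals of $A$ then form a compact metrisable space under pointwise convergence. Let $\overline{\cP}$ be the closure of $\cP$.

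\begin{definition}
A u.c.p.\ map from $A$ to a matrix algebra is \emph{pointlike} if it vanishes on some member of $\overline{\cP}$. A matrix approximation $\psi$ is \emph{local} if there are orthogonal decompositions $\psi_n=\bigoplus_l\psi_{n,l}$ and pointlike maps $\psi'_{n,l}$ such that
$$\max_l\|\psi_{n,l}(a)-\psi'_{n,l}(a)\|\to0\qquad(a\in A).$$
The set of local matrix approximations is denoted by $\sO_{\loc}$. We write $\cD_{\loc}$ and $\cG_{\loc}$ for the corresponding algebras.
\end{definition}

\begin{lemma}\label{lem:cover}
For every $k\in\mathbb N$ there are ideals $J_1,\dots,J_m$ such that
\begin{enumerate}[(i)]
\item $\sO_{\loc}\subset\sO(J_1,\dots,J_m)$;
\item if $\psi\in\sO(J_j)$ and $n$ is large enough, there is a pointlike map $\psi_n'$ with $\|\psi_n(a_i)-\psi'_n(a_i)\|\leq2/k$ for all $i\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I\in\overline{\cP}$. By (F1) there is a u.c.p.\ lift $\lambda$ of the span of $1$ and the elements $a_i+I$, $i\leq k$. Put $d_i=a_i-\lambda(a_i+I)\in I$. The set
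$$U_I=\{I'\in\overline{\cP}:\|d_i+I'\|<1/k\text{ for all }i\leq k\}$$
is an open neighbourhood of $I$. Let $J_I$ be the intersection of its members, so that $\|d_i+J_I\|\leq1/k$. Finitely many of the sets $U_I$ cover $\overline{\cP}$. Let $J_1,\dots,J_m$ be the corresponding ideals $J_I$.

Every pointlike map vanishes on some $J_j$. Sorting the summands $\psi_{n,l}$ according to the ideal on which $\psi'_{n,l}$ vanishes proves (i). If $\psi\in\sO(J_I)$, then $\limsup_n\|\psi_n(d_i)\|\leq1/k$. So for (ii) we may take an extension of $\psi_n\circ\lambda$ to a u.c.p.\ map on $A/I$.
\end{proof}

\begin{prop}\label{prop:local}
The set $\sO_{\loc}$ is regular.
\end{prop}

\begin{proof}
Let $\sO_k\supset\sO_{\loc}$ be the set given by Lemma \ref{lem:cover} for $k$. It is regular by Proposition \ref{prop:finite}. Fix $\psi\in\sO_{\loc}$. Regularity of $\sO_k$ and Lemma \ref{lem:five} give the following statements, each for a suitable $\chi\in\sO_k$.
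\begin{enumerate}[(a)]
\item If $p\in\cD(\psi)$ is a projection, there are projections $p',q'\in\cG(\chi)$ and a partial isometry in $\cD$ from $p\oplus q'$ to $p'$.
\item If the projections $p,q\in\cG(\psi)$ have the same class in $\Kt_0(\cD_{\loc})$, there is a partial isometry in $\cG$ from $p\oplus1_\chi$ to $q\oplus1_\chi$.
\item If $u\in\cD(\psi)$ is unitary, there are a unitary $v\in\cG(\psi\oplus\chi)$ and self-adjoint $h_1,\dots,h_5\in\cD(\psi\oplus\chi)$ of norm at most $\pi$, with $u\oplus1_\chi=e^{ih_1}\cdots e^{ih_5}v$.
\item If the unitary $u\in\cG(\psi)$ has trivial class in $\Kt_1(\cD_{\loc})$, there are self-adjoint $h_1,\dots,h_5\in\cG(\psi\oplus\chi)$ of norm at most $\pi$, with $u\oplus1_\chi=e^{ih_1}\cdots e^{ih_5}$.
\end{enumerate}
It suffices to prove the same four statements with $\chi\in\sO_{\loc}$.

Each statement asserts the existence of an object and at most six morphisms, of norm at most $\pi$, that satisfy relations independent of $k$. Fix representatives of the given $p,q$ or $u$. Let $\chi^k\in\sO_k$ be the object for $k$, and choose representatives of the morphisms for $k$, smooth whenever they are required to lie in $\cG$. Choose $n_1<n_2<\cdots$ so that the following hold for $n\geq n_k$.
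\begin{enumerate}[(1)]
\item The map $\chi^k_n$ is multiplicative within $1/k$ on $a_1,\dots,a_k$. Each of its summands is within $2/k$ of a pointlike map on these elements.
\item The $n$-th terms of the representatives have norm at most $4$. They intertwine $a_1,\dots,a_k$, and satisfy the relations, within $1/k$.
\end{enumerate}
We also require $\sum_{n\geq n_k}\ell_n(T)<2^{-k}$ for each smooth representative $T$. Now use the data for $k$ at the indices $n_k\leq n<n_{k+1}$. This defines a local matrix approximation $\chi$ and intertwiners, smooth where required, that satisfy the relations modulo null sequences.
\end{proof}

\subsection{Band operators}
For a matrix approximation $\psi$, let $H_\psi=\bigoplus_nE_n$, and write $\psi(a)$ for the block diagonal operator $\bigoplus_n\psi_n(a)$. Let $\cC(\psi,\phi)$ be the space of bounded operators $T:H_\psi\to H_\phi$ with $\phi(a)T-T\psi(a)$ compact for all $a$, taken modulo compact operators. This is a $C^*$-category containing $\cD$ as the block diagonal operators. Let $\cC_{\loc}$ be its algebra over $\sO_{\loc}$.

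A \emph{dilation} of $\psi$ is a separable unital representation $(H,\rho)$ with an isometry $V:H_\psi\to H$, such that $\rho(a)V-V\psi(a)$ is compact for all $a$. If a u.c.p.\ map $\theta$ has the form $V^*\pi(\cdot)V$, then
\begin{equation}\label{eq:stinespring}
\|\pi(a)V-V\theta(a)\|^2=\|\theta(a^*a)-\theta(a)^*\theta(a)\|.
\end{equation}
So the sum of the Stinespring dilations of the $\psi_n$ is a dilation of $\psi$.

Given a dilation, an operator $P$ that represents a projection in $\cC(\psi)$ defines the odd module $(H,\rho,2VPV^*-1)$. An operator $W$ that represents a unitary defines the even module
\begin{equation}\label{eq:even}
\Big(H\oplus H,\ \rho\oplus\rho,\ \begin{pmatrix}0&\widetilde W^*\\ \widetilde W&0\end{pmatrix}\Big),\qquad\widetilde W=VWV^*+1-VV^*.
\end{equation}
The classes do not depend on the dilation. Indeed, for two dilations, the isometries $(\cos t)V\oplus(\sin t)V'$ into $H\oplus H'$ give an operator homotopy, up to degenerate summands. The construction respects direct sums and homotopies. It therefore defines homomorphisms
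$$\kappa:\Kt_j(\cC_{\loc})\to\Kt^{j+1}(A).$$

\begin{prop}\label{prop:cycle}
Let $x\in\Kt^*(A)$. There is $\psi\in\sO_{\loc}$ such that
\begin{enumerate}[(i)]
\item if $x$ is odd, then $x=\kappa[P]-\kappa[P']$ for projections $P,P'\in\cB(H_\psi)$;
\item if $x$ is even, then $x=\kappa[W]$ for a Fredholm partial isometry $W\in\cB(H_\psi)$.
\end{enumerate}
These operators commute with $\psi(a)$ modulo $\cI$ for every $a\in A$.
\end{prop}

\begin{proof}
Shifting the index $n$ permutes $\sO_{\loc}$. It defines an automorphism $\alpha$ of $\cD_{\loc}$ that restricts to an automorphism of $\cG_{\loc}$. By Proposition \ref{prop:local}, the Pimsner-Voiculescu sequence and the five lemma, the map
\begin{equation}\label{eq:PV}
\Kt_*(\cG_{\loc}\rtimes_\alpha\mathbb Z)\to\Kt_*(\cD_{\loc}\rtimes_\alpha\mathbb Z)
\end{equation}
is an isomorphism.

The tautological unitaries from $H_\psi$ to the Hilbert space of the shifted sequence form a unitary multiplier $U$ of $\cC_{\loc}$ that implements $\alpha$. This gives a $*$-homomorphism $\cD_{\loc}\rtimes_\alpha\mathbb Z\to\cC_{\loc}$. For $z\in\mathbb T$, conjugation by $\bigoplus_nz^n$ fixes $\cD_{\loc}$ and multiplies $U$ by $z$. So the homomorphism is equivariant for the dual action. It is injective on $\cD_{\loc}$, and hence injective.

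Call $T\in\cB(H_\psi)$ a \emph{band operator} if its block matrix has finitely many non-zero diagonals. If such a $T$ represents an element of $\cC(\psi)$, each diagonal is an intertwiner from a shift of $\psi$ to $\psi$. Thus the corner of $\cD_{\loc}\rtimes_\alpha\mathbb Z$ at $1_\psi$ is the closure of the band operators in $\cC(\psi)$. The corner of $\cG_{\loc}\rtimes_\alpha\mathbb Z$ is the closure of those with smooth diagonals. Such an operator commutes with every $\psi(a)$ modulo $\cI$.

We next show that $x$ comes from $\Kt_*(\cD_{\loc}\rtimes_\alpha\mathbb Z)$. Choose irreducible representations $\pi_1,\pi_2,\dots$ with kernels in $\cP$ whose sum $\rho$ is faithful. Then $\rho$ is ample. Apply (F3) to each $\pi_i$, with error at most $1/i$ on $a_1,\dots,a_i$. We obtain a decomposition of the Hilbert space into finite-dimensional blocks, such that $\rho$ is block diagonal modulo compacts and the compression of $\rho$ to each block is pointlike.

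By (F2), the class $x$ is represented on $\rho$ by an operator $T$ that is a projection or a unitary modulo compacts, see \cite[Section 8.4]{HR}. Let $Q_r$ be the projection onto the first $r$ blocks. Choose $r_1<r_2<\cdots$ with
$$\|(1-Q_{r_{n+1}})TQ_{r_n}\|+\|Q_{r_n}T(1-Q_{r_{n+1}})\|<2^{-n},$$
and group the blocks accordingly. This gives a local matrix approximation of which $\rho$ is a dilation, and for which $T$ is tridiagonal modulo compacts. So $x$ comes from $\Kt_*(\cD_{\loc}\rtimes_\alpha\mathbb Z)$.

By \eqref{eq:PV}, the class $x$ comes from a difference of projections, or from a unitary, in the corner of $\cG_{\loc}\rtimes_\alpha\mathbb Z$ at some $\psi$. Approximate these by band operators with smooth diagonals. For a projection, take the approximant $T$ self-adjoint. Its essential spectrum is close to $\{0,1\}$, so its spectrum has a gap near $1/2$. The spectral projection above the gap is a smooth function of $T$. For a unitary, the approximant $T$ is Fredholm, and the partial isometry in its polar decomposition is $Tf(T^*T)$ for a smooth $f$. In both cases the class is unchanged, and \eqref{eq:calculus} shows that the commutators remain in $\cI$.
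\end{proof}

\subsection{Irreducible dilations}
It remains to choose a dilation for which the compact error has finite rank on a dense set.

\begin{lemma}\label{lem:pointlike}
Every pointlike map is a pointwise limit of u.c.p.\ maps that vanish on members of $\cP$.
\end{lemma}

\begin{proof}
Let $\theta:A\to M_k$ vanish on $I=\lim_rI_r$, where $I_r\in\cP$. Along every subsequence, $A/I$ embeds in $\prod_r(A/I_r)/\bigoplus_r(A/I_r)$. Embeddings are completely isometric, so the quotient norms also converge on $M_k(A)$. Hence, for self-adjoint $b\in M_k(A)$, the maximum of the spectrum of $b$ in $M_k(A/I_r)$ converges to that in $M_k(A/I)$.

These maxima are the support functions of the state spaces of the quotients, regarded as compact convex sets of states on $M_k(A)$. By the Hahn-Banach theorem, the state spaces converge in the Hausdorff topology. Completely positive maps $A\to M_k$ correspond to positive functionals on $M_k(A)$, and u.c.p.\ maps give states. So $\theta$ is a pointwise limit of completely positive maps $\theta_r$ that vanish on $I_r$. Conjugating $\theta_r$ by $\theta_r(1)^{-1/2}$ makes it unital.
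\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $I\in\cP$ and let $\sigma$ be a separable unital representation of $A$. There is an irreducible representation with kernel $I$ that is disjoint from $\sigma$.
\end{lemma}

\begin{proof}
Let $\omega$ be a state of $A$ that comes from a faithful normal state of $\sigma(A)''$. In the Polish space of pure states of $A/I$, consider the open sets
$$O_n=\{\varphi:\varphi(b)>1-1/n\text{ and }\omega(b)<1/n\text{ for some }b\in A\text{ with }0\leq b\leq1\}.$$
Fix an irreducible representation $\pi$ with kernel $I$. By (F4), any pure state of $A/I$ is the limit of the vector states of an orthonormal sequence $(\xi_r)$ for $\pi$. The rank one projections onto the $\xi_r$ are orthogonal projections in $A^{**}$, so their values under $\omega$ tend to zero. By Kaplansky's density theorem, the vector state of $\xi_r$ lies in $O_n$ for large $r$. So $O_n$ is dense.

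The primitive ideal space of $A/I$ is second countable. Hence there are countably many non-zero ideals of $A/I$ such that every non-zero ideal contains one of them. The pure states that do not vanish on a given one form an open set. It contains all vector states of $\pi$, so it is dense. By Baire's theorem, some $\varphi\in\bigcap_nO_n$ has a GNS representation with kernel $I$.

Let $b_n$ witness $\varphi\in O_n$. Then $\sigma(b_n)\to0$ strongly, while $\varphi(b_n)\to1$. So the GNS representation of $\varphi$ is not contained in $\sigma$.
\end{proof}

\begin{prop}\label{prop:dilation}
Let $\theta_j:A\to\cB(E_j)$, $j\in\mathbb N$, be an asymptotically multiplicative sequence of u.c.p.\ maps into matrix algebras. Suppose that $\theta_j-\theta'_j\to0$ pointwise, for pointlike maps $\theta'_j$. Then there are irreducible representations $(H_j,\pi_j)$ and isometries $V_j:E_j\to H_j$ such that the operators
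$$\delta_j(a)=\pi_j(a)V_j-V_j\theta_j(a)$$
satisfy the following.
\begin{enumerate}[(i)]
\item $\|\delta_j(a)\|\to0$ for every $a\in A$.
\item The self-adjoint $a$ for which $\delta_j(a)=0$ for all but finitely many $j$ are dense in the self-adjoint part $A_{sa}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:pointlike} we may assume that $\theta_j'$ vanishes on some $I_j\in\cP$. Let $\sigma$ be the sum of the Stinespring representations of all the $\theta_j$. Using Lemma \ref{lem:disjoint}, choose inductively an irreducible $\pi_j$ with kernel $I_j$ that is disjoint from $\sigma\oplus\pi_1\oplus\dots\oplus\pi_{j-1}$. By (F4) there are isometries $V_j$ with $V_j^*\pi_j(\cdot)V_j-\theta_j\to0$ pointwise. Then (i) follows from \eqref{eq:stinespring}.

Let $Y$ be the real Banach space of null sequences $y=(y_j)$, where $y_j\in\cB(E_j,H_j)$ and $V_j^*y_j$ is self-adjoint. By (i), $\delta=(\delta_j)$ is a bounded real-linear map $A_{sa}\to Y$. We claim that it is open.

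Given $y\in Y$, the operators
$$m_j=y_jV_j^*+V_jy_j^*-V_jV_j^*y_jV_j^*$$
are self-adjoint and satisfy $m_jV_j=y_j$ and $\|m_j\|\leq3\|y\|$. By disjointness, the representation $\sigma\oplus\bigoplus_j\pi_j$ generates the von Neumann algebra $\sigma(A)''\oplus\prod_j\cB(H_j)$. Kaplansky's theorem gives a net $b_\lambda\in A_{sa}$ with $\|b_\lambda\|\leq3\|y\|$, such that $\sigma(b_\lambda)\to0$ and $\pi_j(b_\lambda)\to m_j$ strongly. As $E_j$ is finite-dimensional, $\delta_j(b_\lambda)\to y_j$ in norm for each $j$.

A bounded net in a $c_0$-sum that converges coordinatewise converges weakly. By Mazur's theorem, $y$ lies in the norm closure of the image under $\delta$ of the ball of radius $3\|y\|$. Since $A_{sa}$ is complete, the usual successive approximation shows that $\delta$ is onto and open. The finitely supported sequences are dense in $Y$, so their preimage is dense in $A_{sa}$.
\end{proof}

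\section{Obstructions from the centre}\label{sec:obstructions}

In this section $A$ is any unital separable $C^*$-algebra. Compressing by $\rho(1)$ and replacing $F$ by its real part preserve both the class of a Fredholm module and its summability. So we assume that $\rho$ is unital and $F=F^*$, and we omit $\rho$ from the notation.

\subsection{Algebras without amenable traces}

\begin{lemma}\label{lem:gap}
Suppose that $A$ has no amenable trace. Let $\sA\subset A$ be a dense $*$-subalgebra and $2\leq p<\infty$. There are a finite set $\Sigma=\Sigma^*\subset\sA$ and $C>0$ such that, in every unital representation, every compact operator $T$ satisfies
$$\|T\|_p\leq C\max_{b\in\Sigma}\|[T,b]\|_p.$$
In particular, $T\in\cL^p$ whenever the right-hand side is finite.
\end{lemma}

\begin{proof}
There are unitaries $u_1,\dots,u_r\in A$ and $c>0$ with $\|T\|_2\leq c\max_i\|[T,u_i]\|_2$ for all $T\in\cL^2$, in every unital representation. Otherwise, in a sufficiently large faithful representation, there would be a net of operators $T$ with $\|T\|_2=1$ and $\|uTu^*-T\|_2\to0$ for each unitary $u\in A$. A cluster point of the states $\Tr(T^*\cdot T)$ would then restrict to an amenable trace.

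By the parallelogram law, the map $\Theta(T)=\frac1{r+1}(T+\sum_iu_iTu_i^*)$ has norm at most some $\theta<1$ on $\cL^2$, where $\theta$ depends only on $c$ and $r$. It is a contraction for the operator norm. By interpolation it has norm at most $\theta^{2/p}$ on $\cL^p$. So, with $c'=(1-\theta^{2/p})^{-1}$,
$$\|T\|_p\leq c'\|T-\Theta(T)\|_p\leq c'\max_i\|[T,u_i]\|_p\qquad(T\in\cL^p).$$
Choose $b_i\in\sA$ with $\|b_i-u_i\|\leq1/(4c')$, and let $\Sigma$ consist of the $b_i$ and their adjoints. Then $\|T\|_p\leq2c'\max_{b\in\Sigma}\|[T,b]\|_p$ for $T\in\cL^p$.

Now let $T$ be compact. Since $\Sigma=\Sigma^*$, we may treat its real and imaginary parts separately, so assume $T=T^*$. Choose $g\in C_c^\infty(\mathbb R)$ with $g(t)=t$ near $0$. The operators $T_\varepsilon=T-\varepsilon g(T/\varepsilon)$ have finite rank and converge to $T$ in norm. By \eqref{eq:calculus},
$$\|T_\varepsilon\|_p\leq2c'(1+C_g)\max_{b\in\Sigma}\|[T,b]\|_p.$$
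Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{prop}\label{prop:central}
Suppose that $A$ has no amenable trace, and let $(H,\rho,F)$ be $p$-summable on a dense $*$-subalgebra, where $2\leq p<\infty$. There is a self-adjoint $F'\in F+\cL^p$, odd in the graded case, that commutes with the centre of $A$.
\end{prop}

\begin{proof}
For a central unitary $z$, put $T_z=zFz^*-F$. This operator is compact, and
$$[T_z,b]=z[F,b]z^*-[F,b]\qquad(b\in A).$$
By Lemma \ref{lem:gap}, the operators $T_z$ form a bounded subset of $\cL^p$. Its closed convex hull is weakly compact. The commuting affine isometries $T\mapsto zTz^*+T_z$ preserve this hull, since they send $T_{z'}$ to $T_{zz'}$. By the Markov-Kakutani theorem they have a common fixed point $T$ in it. Take $F'=F+T$.
\end{proof}

\subsection{The trace class}
Traces do not help at the exponent $p=1$. Central elements act on $\Kt$-theory by multiplication, and the next result uses this action.

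\begin{prop}\label{prop:traceclass}
Suppose that the centre of $A$ contains $C(S^2)$ unitally, and let $\beta\in\Kt_0(C(S^2))$ be the Bott class. If $x\in\Kt^1(A)$ has a $1$-summable representative, then $\langle\beta\cdot y,x\rangle=0$ for every $y\in\Kt_1(A)$.
\end{prop}

\begin{proof}
Let $(H,\rho,F)$ be such a representative. Represent $y$ by an invertible $r\times r$ matrix $u$ over the dense subalgebra, and put $h=\frac12(1+F)\otimes1_r$. For $k\in\mathbb Z$, choose a projection $e_k\in M_2(C(S^2))$ with $[e_k]=[1]+k\beta$. On the range of $e_k\otimes 1_r$ in $H\otimes\mathbb C^2\otimes\mathbb C^r$, let $h_k$ and $u_k$ be the compressions of $h\otimes1_2$ and $u\otimes1_2$. Since $e_k$ has central entries, $u_k$ is invertible and
$$\|u_k^{-1}\|\leq\|u^{-1}\|,\qquad\|[h_k,u_k]\|_1\leq2\|[h,u]\|_1.$$

The operator $h_k$ is self-adjoint and $h_k^2-h_k$ is compact. Fix $f\in C_c^\infty(\mathbb R)$ that is $0$ near $0$ and $1$ near $1$. The spectral projection $P_k$ of $h_k$ for $(1/2,\infty)$ differs from $f(h_k)$ by an operator of finite rank. So $[P_k,u_k]\in\cL^1$, and the trace formula for the index gives
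$$|\langle[e_k]\cdot y,x\rangle|=|\ind(P_ku_kP_k)|=|\Tr(u_kP_ku_k^{-1}-P_k)|=|\Tr(u_kf(h_k)u_k^{-1}-f(h_k))|.$$
By \eqref{eq:calculus} this is at most $2C_f\|u^{-1}\|\|[h,u]\|_1$, independently of $k$. But $\langle[e_k]\cdot y,x\rangle=\langle y,x\rangle+k\langle\beta\cdot y,x\rangle$, and the result follows.
\end{proof}

\section{K-homological finiteness and traces}\label{sec:main}

\subsection{Main results}

\begin{thm}\label{thm:positive}
Let $A$ be a separable, exact, antiliminal $C^*$-algebra whose quotients are quasidiagonal, and let $\cI\neq\cL^1$ be a symmetrically normed ideal. For every countable subset of $\Kt^*(A)$, there is a holomorphically stable dense $*$-subalgebra on which all of its members have $\cI$-summable representatives. In particular,
\begin{enumerate}[(1)]
\item every class has a representative that is $p$-summable for all $p>1$;
\item if $\Kt^*(A)$ is countable, it is uniformly $\cL^p$-summable for all $p>1$, on one subalgebra.
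\end{enumerate}
The conclusion fails for $\cI=\cL^1$ and $A=C(S^2\times\mathbb T)\otimes\mathcal Z$.
\end{thm}

\begin{proof}
If $A$ is not unital, its unitisation satisfies the same hypotheses, and every class of $A$ is the restriction of a class of the unitisation. A dense $*$-subalgebra of the unitisation that contains $1$ meets $A$ in a dense set. So we may assume that $A$ is unital.

Let $x_1,x_2,\dots$ be the classes, and let $\psi^m\in\sO_{\loc}$ be given by Proposition \ref{prop:cycle} for $x_m$. Consider the summands $\psi^m_{n,l}$ in the definition of locality. For each $m$, set aside finitely many of them, so that the others are multiplicative within $1/m$ on $a_1,\dots,a_m$ and within $1/m$ of their pointlike companions on these elements. Enumerate the remaining summands, for all $m$, in one list. If the list is infinite, it satisfies the hypotheses of Proposition \ref{prop:dilation}. Dilate its members as in that proposition, and use Stinespring dilations for the summands that were set aside. If the list is finite, use Stinespring dilations throughout.

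We obtain a dilation $(\rho_m,V_m)$ of each $\psi^m$, and a dense set of self-adjoint $a\in A$ such that
$$\rho_m(a)V_m-V_m\psi^m(a)\quad\text{has finite rank for every }m.$$
For such $a$ and any $T\in\cB(H_{\psi^m})$, the difference
$$[V_mTV_m^*,\rho_m(a)]-V_m[T,\psi^m(a)]V_m^*$$
has finite rank. Apply this to $T=1$ and to the operators of Proposition \ref{prop:cycle}. An even class is represented by the module \eqref{eq:even}. An odd class is represented by the sum of the modules with operators $2V_mPV_m^*-1$ and $1-2V_mP'V_m^*$. In either case the operator $F_m$ is self-adjoint, $F_m^2-1$ has finite rank, and the commutator of $F_m$ with $a$ lies in $\cI$.

The elements whose commutators with all the $F_m$ lie in $\cI$ therefore form a dense, holomorphically stable $*$-subalgebra. Statements (1) and (2) follow by taking $\cI$ to be the Dixmier ideal.

Finally, the unital inclusion $C(S^2\times\mathbb T)\to C(S^2\times\mathbb T)\otimes\mathcal Z$ is a $\KKt$-equivalence. The class that corresponds to the fundamental class pairs non-trivially with $\beta\cdot[z]$, where $z$ is the coordinate on $\mathbb T$. By Proposition \ref{prop:traceclass} it is not $1$-summable.
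\end{proof}

\begin{remark}
Let $A$ be separable and nuclear with quasidiagonal quotients, and let $J$ be its largest postliminal ideal. Then $A/J$ is antiliminal. By the six-term sequence, every class of $A$ that restricts to zero on $J$ is pulled back from $A/J$. It is therefore $p$-summable for all $p>1$. So, for these algebras, any obstruction at an exponent $p>1$ is caused by the type I ideal.
\end{remark}

If $C(X)$ is a unital subalgebra of the centre of $A$, the \emph{fibre} $A_t$ at $t\in X$ is the quotient of $A$ by the ideal generated by the functions that vanish at $t$.

\begin{thm}\label{thm:negative}
Let $A$ be a unital separable $C^*$-algebra with no amenable trace, and let $C(X)$ be a unital subalgebra of its centre. Every finitely summable $x\in\Kt^*(A)$ has a representative that commutes with the centre and has the form
$$\bigoplus_{t\in X_0}(H_t,\rho_t,F_t),$$
where $X_0\subset X$ is countable and $\rho_t$ factors through $A_t$. In particular,
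\begin{enumerate}[(1)]
\item if $x$ is odd, it pairs trivially with every central unitary;
\item if $A=C(X)\otimes D$ and $X$ is path connected, then $x\in\ev^*\Kt^*(D)$, where $\ev:A\to D$ is evaluation at any point.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $p\geq2$. By Proposition \ref{prop:central}, the class $x$ has a representative $(H,\rho,F)$, with $\rho$ unital and $F=F^*$, such that $F$ commutes with the centre. This gives (1).

Let $E$ be the spectral measure of $\rho|_{C(X)}$, and let $X_0$ be its countable set of atoms. Both $F$ and $\rho(A)$ commute with $E$. So the module is the sum of its restrictions to the spaces $H_t=E(\{t\})H$, $t\in X_0$, and to their orthogonal complement $H_c$. On $H_t$ the representation factors through $A_t$.

A compact operator $T$ on $H_c$ that commutes with $E$ is zero. Otherwise $T^*T$ would have a non-zero finite-dimensional eigenspace, invariant under $E$, and $E$ would have an atom there. Applying this to $F^2-1$ and $[F,\rho(a)]$ shows that the summand on $H_c$ is degenerate.

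For (2), regard $\rho_t$ as a representation of $D$. Choose paths $\gamma_t$ from $t$ to the base point, and put
$$\rho^s(f\otimes d)=\bigoplus_{t\in X_0}f(\gamma_t(s))\rho_t(d),\qquad0\leq s\leq1.$$
This is a $*$-strongly continuous path of representations. The commutator of $\rho^s(f\otimes d)$ with $\bigoplus_tF_t$ is the product of $\rho^s(f\otimes1)$ and the fixed compact operator $\bigoplus_t[F_t,\rho_t(d)]$. It is therefore compact and norm continuous in $s$. So we have a homotopy to a module that factors through $\ev$.
\end{proof}

\subsection{Applications}

\begin{cor}\label{cor:dichotomy}
Let $D$ be a separable, unital, simple, nuclear, infinite-dimensional $C^*$-algebra that satisfies the UCT, and let $X$ be a compact metrisable space.
\begin{enumerate}[(1)]
\item If $D$ has a tracial state, every class in $\Kt^*(C(X)\otimes D)$ is $p$-summable for all $p>1$.
\item If $D$ has no tracial state and $X$ is path connected, every finitely summable class in $\Kt^*(C(X)\otimes D)$ lies in $\ev^*\Kt^*(D)$.
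\end{enumerate}
Consequently, if $\Kt^*(D)\neq0$, then all classes of $C(\mathbb T)\otimes D$ are finitely summable if and only if $D$ has a tracial state.
\end{cor}

\begin{proof}
A separable nuclear $C^*$-algebra that satisfies the UCT and has a faithful tracial state is quasidiagonal \cite{TWW}. So in case (1), $D$ is quasidiagonal. The quotients of $C(X)\otimes D$ have the form $C(Z)\otimes D$ with $Z\subset X$ closed, and are quasidiagonal too. Its irreducible representations factor through $D$, so their images contain no non-zero compact operator. Thus Theorem \ref{thm:positive} applies. Case (2) is Theorem \ref{thm:negative}. For the last claim, note that the quotient of $\Kt^*(C(\mathbb T)\otimes D)$ by $\ev^*\Kt^*(D)$ is $\Kt^{*+1}(D)$.
\end{proof}

\begin{cor}\label{cor:Smale}
Let $\mathcal S$ be the stable algebra of an infinite mixing Smale space, and let $\mathcal R=\mathcal S\rtimes\mathbb Z$ be its stable Ruelle algebra. Let $X$ be compact, metrisable and path connected.
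\begin{enumerate}[(1)]
\item Every class in $\Kt^*(C(X)\otimes\mathcal S)$ is $p$-summable for all $p>1$.
\item A class in $\Kt^*(C(X)\otimes\mathcal R)$ is finitely summable if and only if it lies in $\ev^*\Kt^*(\mathcal R)$.
\end{enumerate}
\end{cor}

\begin{proof}
The algebra $\mathcal S$ is simple, non-elementary, nuclear and quasidiagonal \cite{PS,DGY}. So (1) follows as in Corollary \ref{cor:dichotomy}. Every class of $\mathcal R$ is finitely summable by the main theorem of \cite{Gero}, and so is its pull-back along $\ev$.

Conversely, let $x$ be a finitely summable class of $A=C(X)\otimes\mathcal R$. We may take the dense subalgebra $\sA$ to be holomorphically stable. The algebra $\mathcal R$ is simple and purely infinite \cite{PS}, so it contains a non-zero projection $e$. There is a projection $e'\in\sA$ close to $1\otimes e$, and hence unitarily equivalent to it. The restriction of $x$ to $e'Ae'\cong C(X)\otimes e\mathcal Re$ is finitely summable on $e'\sA e'$. This unital algebra has no tracial state, so Theorem \ref{thm:negative} shows that the restriction lies in $\ev^*\Kt^*(e\mathcal Re)$. Inner automorphisms act trivially on $\Kt$-homology. The inclusions of the full corners $C(X)\otimes e\mathcal Re\subset A$ and $e\mathcal Re\subset\mathcal R$ are $\KKt$-equivalences that commute with $\ev$. Hence $x\in\ev^*\Kt^*(\mathcal R)$.
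\end{proof}

\begin{example}
The algebra $C^*_r(\mathbb F_2\times\mathbb Z)=C_r^*(\mathbb F_2)\otimes C(\mathbb T)$ has no amenable trace. The Fredholm module of the tree \cite{JV} defines an even class of $C_r^*(\mathbb F_2)$ that pairs to $\pm1$ with the unit. Its product with the fundamental class of $\mathbb T$ pairs to $\pm1$ with the central generator of $\mathbb Z$. By Theorem \ref{thm:negative}, this product is not finitely summable on any dense subalgebra. Both tensor factors have uniformly summable $\Kt$-homology \cite{EN}, so this property is not preserved by tensor products.
\end{example}

\begin{example}
Let $\Gamma$ be a finitely generated, torsion-free nilpotent group that is not abelian. Then $C^*(\Gamma)$ has finite decomposition rank \cite{EGM}, so it is nuclear and has quasidiagonal quotients. The group is not virtually abelian, so its von Neumann algebra is of type $\mathrm{II}_1$ \cite{Kaniuth}. A non-zero postliminal ideal of $C^*(\Gamma)$ would generate a type I summand, hence $C^*(\Gamma)$ is antiliminal. Its $\Kt$-homology is finitely generated, by repeated use of the Pimsner-Voiculescu sequence. By Theorem \ref{thm:positive}, it is uniformly $\cL^p$-summable for all $p>1$, whatever the Hirsch length of $\Gamma$.
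\end{example}

\end{document}
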